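\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\AVG}{\frac1N\sum_{n\le N}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{Limit Measures along $\Omega(n)$ for Horocycle and Unipotent Flows}
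\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega(n)$ be the number of prime factors of $n$, with multiplicity, and let $Acc^\Omega(x)$ be the set of limit points of $\frac1N\sum_{n\le N}\delta_{T^{\Omega(n)}x}$. Strengthening a theorem of Kanigowski and Loyd, we show that every measure for which $x$ is quasi-generic, ergodic or not, is an average of elements of $Acc^\Omega(x)$, and that in the full shift there is no further relation. For the horocycle flow on a non-compact surface of finite area, we determine $Acc^\Omega(x)$ exactly for every non-periodic point.

We then decide, for every ergodic unipotent translation on a finite volume quotient of a semisimple group without center or compact factors, whether these averages converge everywhere, converge almost everywhere, or diverge almost everywhere. Almost everywhere divergence occurs precisely when some irreducible factor is a non-compact horocycle flow, or a transvection at one real place on a quotient of $SL_n$ or $Sp_n$ over a number field.
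\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a continuous map of a $\sigma$-compact metric space $X$, and let $\Omega(n)$ be the number of prime factors of $n$, with multiplicity. We write $M(X,T)$ for the invariant Borel probability measures and $M^e(X,T)$ for the ergodic ones. For $x\in X$, let $Acc(x)$ and $Acc^\Omega(x)$ be the sets of weak-$^*$ limit points of
\[
\AVG\delta_{T^nx}\qquad\text{and}\qquad\AVG\delta_{T^{\Omega(n)}x},
\]
respectively. Bergelson and Richter \cite{BR} proved that the two sets agree in compact uniquely ergodic systems, and Loyd \cite{Lo} showed that in general they do not. Kanigowski and Loyd \cite[Theorem 1.1]{KL} recently proved that
\begin{equation}\label{eq:KL1}
Acc(x)\cap M^e(X,T)\subseteq Acc^\Omega(x),
\end{equation}
and that a non-ergodic element of $Acc(x)$ need not lie in $Acc^\Omega(x)$. We begin with a statement that requires no ergodicity.

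\begin{theorem}\label{thm:main}
For every $x\in X$ and every $\nu\in Acc(x)$, there is a Borel probability measure $Q$ on $Acc^\Omega(x)$ such that $\nu=\int\kappa\,dQ(\kappa)$.
\end{theorem}

Ergodic measures are extreme points of $M(X,T)$, so this contains \eqref{eq:KL1}. It is also the only relation between the two sets that holds in general:

\begin{theorem}\label{thm:pairs}
Let $(X,\sigma)$ be the full shift on a finite alphabet and let $A,B\subseteq M(X,\sigma)$. There is a point $x$ with $Acc(x)=A$ and $Acc^\Omega(x)=B$ if and only if $A$ and $B$ are non-empty, compact and connected, and $A$ lies in the closed convex hull of $B$.
\end{theorem}

The description of the possible sets $A$ alone is due to Sigmund \cite{Si}. Theorem \ref{thm:pairs} includes the counterexample \cite[Proposition 1.2]{KL}. It also includes an example of Furlong, reported in \cite{KL}, in which $A$ is a single Dirac measure and $B=M(X,\sigma)$.

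Now let $\Gamma$ be a non-uniform lattice in $G=PSL(2,\R)$, let $X=\Gamma\backslash G$ with Haar probability measure $\mu_X$, and let $Tx=xh_1$, where
\[
h_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
g_s=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix},\qquad
v_t=\begin{pmatrix}1&0\\t&1\end{pmatrix}.
\]
Choose $\sigma_1,\dots,\sigma_k\in G$ such that the points $\sigma_i\infty$ represent the cusps and the stabilizer of $\infty$ in $\sigma_i^{-1}\Gamma\sigma_i$ is generated by $h_1$. Let $\nu^i_s$ be the uniform measure on the closed horocycle $\{\Gamma\sigma_ih_\theta g_s:\theta\in\R/\Z\}$. In this setting limits are taken in the $k$-point compactification of $X$, and $\nu^i_\infty$ is the point mass at the $i$-th cusp. Put
\[
\kappa^i_{a,b}=\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty e^{-r^2/2}\,\nu^i_{-2\log|a+br|}\,dr .
\]
This measure depends only on $i,|a|,|b|$, and $\kappa^i_{0,0}=\nu^i_\infty$. In this notation, \cite[Theorem 1.3]{KL} gives, for every $x$ that is not periodic for the flow $(h_t)$,
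\begin{equation}\label{eq:KL2}
Acc^\Omega(x)\subseteq\{\mu_X\}\cup\{\kappa^i_{a,b}: i\le k,\ a,b\ge0\},
\end{equation}
and shows that certain of these measures occur. Moreover, \eqref{eq:KL2} is strict when the geodesic orbit of $x$ is bounded, and is an equality on a dense $G_\delta$-set \cite[Theorems 1.6 and 1.7]{KL}.

We find the left hand side of \eqref{eq:KL2} for every $x$. Let $V_i(x)\subset\R^2$ be the set of bottom rows of the matrices $g\in SL(2,\R)$ with $x=\Gamma\sigma_ig$, and set
\[
\Lambda_i(x)=\Big\{b\in[0,\infty):\ |c_nd_n|\to b^2\text{ and }-\tfrac{d_n}{c_n}\to+\infty\text{ for some }(c_n,d_n)\in V_i(x)\Big\}.
\]

\begin{theorem}\label{thm:horo}
For every non-periodic $x\in X$,
\[
Acc^\Omega(x)=\{\mu_X\}\cup\{\kappa^i_{a,b}: i\le k,\ a\ge0,\ b\in\Lambda_i(x)\},
\]
and the measures listed are pairwise distinct.
\end{theorem}

\begin{corollary}\label{cor:horo}
Let $x\in X$ be non-periodic.
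\begin{enumerate}[\rm(a)]
\item Each $\Lambda_i(x)$ contains a positive number. If $\{xg_s\}_{s\ge0}$ is dense, then $\Lambda_i(x)=[0,\infty)$ for all $i$. In particular, \eqref{eq:KL2} is an equality for $\mu_X$-almost every $x$.
\item For each $s\in\R\cup\{\infty\}$, we have $\nu^i_s\in Acc^\Omega(x)$ if and only if $0\in\Lambda_i(x)$.
\item Let $\Gamma=PSL(2,\Z)$, $x=\Gamma g$ and $g\infty=\xi=[a_0;a_1,a_2,\dots]$. Then $\Lambda_1(x)$ consists of the finite limit points of $q\sqrt{\xi-p/q}$ along reduced fractions $p/q<\xi$ with $q\to\infty$. It contains $0$ if and only if $\sup_ja_{2j+1}=\infty$.
\end{enumerate}
\end{corollary}

Thus the averages along $\Omega(n)$ diverge almost everywhere for the non-compact horocycle flow, as was shown in \cite[Corollary 1.5]{KL}. Our last result shows that this is rare among unipotent flows, and lists the flows for which it happens.

Let $G$ be a connected semisimple Lie group with trivial center and no compact factors, let $\Gamma$ be any lattice, and let $u=\exp E$ be a unipotent element. Here we let $u$ act on the left on $X=G/\Gamma$. There is a decomposition $G=G_1\times\dots\times G_l$ such that $\Gamma_j=\Gamma\cap G_j$ is an irreducible lattice in $G_j$. By Moore's theorem, $u$ is ergodic for $\mu_X$ if and only if every component $E_j$ of $E$ is non-zero.

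\begin{defn}\label{def:exc}
We call $(X,u)$ \emph{exceptional} if, for some $j$, one of the following holds up to isomorphism.
\begin{enumerate}
\item[(E1)] $G_j=PSL(2,\R)$ and $\Gamma_j$ is non-uniform.
\item[(E2)] $G_j$ is the quotient of $\mathbf L(F\otimes\R)$ by its center, where $F$ is a number field and $\mathbf L$ is $SL_n$ or the symplectic group $Sp_n\subseteq SL_n$, $n\ge2$. The lattice $\Gamma_j$ is commensurable with the image of $\mathbf L(\mathcal O_F)$. The matrix $E_j$ has rank one at one real place of $F$ and vanishes at the other archimedean places.
\end{enumerate}
\end{defn}

\begin{theorem}\label{thm:uni}
Assume that $u$ is ergodic, and consider the measures $\AVG\delta_{u^{\Omega(n)}x}$.
\begin{enumerate}[\rm(i)]
\item If $u$ is uniquely ergodic, they converge to $\mu_X$ for every $x$.
\item If $(X,u)$ is neither uniquely ergodic nor exceptional, they converge to $\mu_X$ for almost every $x$, and they diverge for $x$ in a dense $G_\delta$-set.
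\item If $(X,u)$ is exceptional, then for almost every $x$ both $\mu_X$ and the zero measure are vague limit points. In particular, $\AVG f(u^{\Omega(n)}x)$ diverges almost everywhere for every $f\in C_c(X)$ with $\mu_X(f)\ne0$.
\end{enumerate}
\end{theorem}

For example, almost everywhere convergence holds on all compact quotients, and on the frame bundles of all finite volume hyperbolic manifolds of dimension at least three. On $SL(n,\R)/SL(n,\Z)$, with $u\ne I$, it holds if and only if $u-I$ has rank at least two. Beyond the horocycle flow, we do not determine the whole set $Acc^\Omega(x)$ at points of divergence.

As in \cite{Lo,KL}, we view an average along $\Omega(n)$ as a Gaussian average over a window of width $\sqrt\tau$ around the time $\tau=\log\log N$. Averaging these windows over $\tau$ gives back the Birkhoff average. This is the mechanism behind the double logarithmic theorems of Loyd and Mondal \cite{LM} and of Bergelson, Reilly and Richter \cite{BRR}, and Theorem \ref{thm:main} is a short step from it. For Theorem \ref{thm:horo} we use the shearing and exponential sum argument of \cite[Section 5]{KL}. What we add is that a single vector of $V_i(x)$ governs each window, and that sliding the window changes $a$ freely while preserving $b$.

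Most of the work goes into Theorem \ref{thm:uni}. The time axis splits into the windows $[L^2,(L+1)^2]$, so we need the measure of the set of points that follow a singular set for time $L$ to be summable in $L$. We prove the bound $O(L^{-4/3})$ in all non-exceptional cases, by linearization, a parity argument for reductive stabilizers, and a spherical function estimate for parabolic ones. For earlier Borel--Cantelli arguments for unipotent flows, concerning the depth of cusp excursions, see \cite{AM,KM}.

\section{Preliminaries}

\subsection{Convergence of Measures}
Weak-$^*$ convergence is tested on bounded continuous functions, and vague convergence on $C_c(X)$. On a locally compact space, vague convergence of probability measures to a probability measure implies weak-$^*$ convergence. By \emph{extremality} we mean the following standard fact: if an ergodic measure $\mu$ is an integral of invariant probability measures, then almost all of them equal $\mu$.

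\subsection{Asymptotic Behavior of $\Omega(n)$}
Write $\phi(r)=(2\pi)^{-1/2}e^{-r^2/2}$, and for $\tau\ge0$ define
\[
W_\tau(x)=\sum_{m\ge0}e^{-\tau}\frac{\tau^m}{m!}\,\delta_{T^mx}.
\]
The next lemma is a variant of known formulas; compare \cite[Section 1]{BRR}.

\begin{lemma}\label{lem:window}
In the total variation norm, as $N,\tau,M\to\infty$,
\begin{align}
\AVG\delta_{T^{\Omega(n)}x}&=W_{\log\log N}(x)+o(1),\label{eq:poisson}\\
W_\tau(x)&=\frac1{\sqrt\tau}\sum_{m\ge0}\phi\Big(\frac{m-\tau}{\sqrt\tau}\Big)\delta_{T^mx}+o(1),\label{eq:gauss}\\
\frac1M\int_0^MW_\tau(x)\,d\tau&=\frac1M\sum_{m\le M}\delta_{T^mx}+o(1).\label{eq:cesaro}
\end{align}
\end{lemma}

\begin{proof}
Fix $C>0$. Uniformly for $|m-\tau|\le C\sqrt\tau$, Stirling's formula gives $e^{-\tau}\tau^m/m!\sim\tau^{-1/2}\phi((m-\tau)/\sqrt\tau)$. In the same range, with $\tau=\log\log N$, Erd\H os \cite[Theorem II]{Er} proved
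\[
\frac1N\#\{n\le N:\Omega(n)=m\}\sim e^{-\tau}\frac{\tau^{m-1}}{(m-1)!}\sim e^{-\tau}\frac{\tau^m}{m!}.
\]
All three families of weights have total mass $1+o(1)$, so letting $C\to\infty$ proves \eqref{eq:poisson} and \eqref{eq:gauss}. If $\xi$ is a Poisson variable of mean $M$, then $\int_0^Me^{-\tau}\tau^m/m!\,d\tau=\mathbb P(\xi>m)$. Since $\sum_m|\mathbb P(\xi>m)-1_{M>m}|\le\mathbb E|\xi-M|\le\sqrt M$, we obtain \eqref{eq:cesaro}.
\end{proof}

The curve $\tau\mapsto W_\tau(x)$ is Lipschitz in total variation. Hence $Acc^\Omega(x)$ is its set of limit points as $\tau\to\infty$. These are invariant by \eqref{eq:gauss}. If $X$ is compact, they form a non-empty compact connected set.

\subsection{Flows}
Suppose that $X$ is locally compact and $T$ is the time one map of a continuous flow $(T_t)$. By \eqref{eq:gauss},
\begin{equation}\label{eq:flow}
\widetilde W_\tau(x):=\int_\R\phi(r)\,\delta_{T_{\tau+r\sqrt\tau}x}\,dr=\int_0^1(T_s)_*W_\tau(x)\,ds+o(1).
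\end{equation}

\begin{lemma}\label{lem:disc}
Let $\mu\in M^e(X,T)$ be invariant under the flow, and let $\tau_n\to\infty$. Then $W_{\tau_n}(x)\to\mu$ if and only if $\widetilde W_{\tau_n}(x)\to\mu$.
\end{lemma}

\begin{proof}
One direction is immediate from \eqref{eq:flow}. If $\widetilde W_{\tau_n}(x)\to\mu$, then any vague limit point $\kappa$ of $W_{\tau_n}(x)$ is $T$-invariant and satisfies $\int_0^1(T_s)_*\kappa\,ds=\mu$. So it is a probability measure, and $\kappa=\mu$ by extremality.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Embed $X$ homeomorphically in a compact metric space $\bar X$. Being $\sigma$-compact, $X$ is a Borel subset. Let $\mathcal L$ be the set of limit points of $W_\tau(x)$ in the compact space $M(\bar X)$ of probability measures. By the portmanteau theorem, $Acc^\Omega(x)=\{\kappa\in\mathcal L:\kappa(X)=1\}$.

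Suppose that the Birkhoff averages of $x$ converge to $\nu$ along $(M_j)$. Let $Q_j$ be the distribution of $W_\tau(x)$ when $\tau$ is uniform in $[0,M_j]$. Along a subsequence, $Q_j$ converges to a probability measure $Q$ on $M(\bar X)$. For each $t$, this limit is carried by the closure of $\{W_\tau(x):\tau\ge t\}$, so $Q(\mathcal L)=1$. By \eqref{eq:cesaro}, $\nu(f)=\int\kappa(f)\,dQ(\kappa)$ for all $f\in C(\bar X)$, and hence for all bounded Borel $f$. Taking $f=1_X$ shows that $Q$ is carried by $Acc^\Omega(x)$.
\end{proof}

\subsection{Sharpness of Theorem \ref{thm:main}}
As in \cite[Proposition 1.2]{KL}, we build a point out of blocks whose length near position $n$ is of order $n^{2/3}$.

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
The set $Acc(x)$ is non-empty, compact and connected, since the distance between consecutive Birkhoff averages tends to $0$. The rest of the necessity has been proved above.

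For sufficiency, enumerate the cylinder sets as $C_1,C_2,\dots$ and use the norm $\|\lambda\|=\sum_n2^{-n}|\lambda(C_n)|$. Any two points of a connected metric space are joined by finite chains with arbitrarily small steps. So there is a sequence $(\alpha_m)$ in $A$ with $\|\alpha_{m+1}-\alpha_m\|\to0$ whose set of limit points is $A$.

Fix $\beta_*\in B$. For each $m$, choose a finite list $\mathcal C_m$ of elements of $B$ that starts and ends at $\beta_*$, has steps at most $1/m$, is $1/m$-dense in $B$, and has arithmetic mean within $1/m$ of $\alpha_m$. To arrange the last property, approximate $\alpha_m$ by a rational convex combination of points of $B$, lead the list through these points, and repeat each of them many times in the right proportions. Let $l_m$ be the length of $\mathcal C_m$.

Define $(\beta_j)_{j\ge0}$ by filling the range $J_m\le j<J_{m+1}$ with whole copies of $\mathcal C_m$, where $J_1=0$ and $J_{m+1}\ge m(J_m+l_m+l_{m+1})$. Then $\|\beta_{j+1}-\beta_j\|\to0$, and the set of limit points of $(\beta_j)$ is $B$. Put $S_J=\sum_{j<J}((j+1)^3-j^3)\beta_j$. For $m\ge2$ and $J_m\le J\le J_{m+1}$, summation by parts gives
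\[
S_J=S_{J_m}+(J^3-J_m^3)\alpha_m+O(J^3/m+l_mJ^2),
\]
and the error is $O(J^3/m)$. Taking $J=J_{m+1}$ gives $J_{m+1}^{-3}S_{J_{m+1}}=\alpha_m+o(1)$. Using this with $m-1$ in place of $m$, we get $J^{-3}S_J=\alpha_m+o(1)$ throughout the range. So the set of limit points of $J^{-3}S_J$ is $A$.

Periodic measures are dense in the compact set $M(X,\sigma)$ \cite{Si}. Truncating periodic points from finite $\varepsilon$-nets, we find words $w_j$ of length $j$ whose periodic measures are at distance $o(1)$ from $\beta_j$. Let $x$ consist of consecutive copies of $w_j$ in the block $[j^3,(j+1)^3)$, with the last copy truncated.

Fix $C,\varepsilon>0$ and let $\tau$ lie in the $j$-th block, with $j$ large. An interval of length $\varepsilon\sqrt\tau$ within distance $C\sqrt\tau$ of $\tau$ meets only blocks of index $j-1,j,j+1$, and its length divided by $j$ tends to infinity. The empirical measure of $x$ over such an interval is therefore $\beta_j+o(1)$. Approximating $\phi$ by step functions in \eqref{eq:gauss}, we obtain $W_\tau(x)=\beta_j+o(1)$. Thus $Acc^\Omega(x)=B$. By \eqref{eq:cesaro}, the Birkhoff average at a time in the $J$-th block is $J^{-3}S_J+o(1)$, so $Acc(x)=A$.
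\end{proof}

\section{Background on Horocycle Flows}

In this section and the next, $X=\Gamma\backslash PSL(2,\R)$. We recall some standard properties of the sets $V_i(x)$. They satisfy $V_i(xg)=V_i(x)g$, and each has finitely many points in any bounded set. The directions of the vectors in $V_i(x)$ are dense, since the orbit of a cusp is dense in the boundary. The point $x$ is non-periodic if and only if $c\ne0$ for all $(c,d)\in V(x):=\bigcup_iV_i(x)$, and in that case $xg_s$ has a limit point in $X$ as $s\to+\infty$.

A matrix with bottom row $(c,d)$ sends $\sqrt{-1}$ to a point of height $(c^2+d^2)^{-1}$. So $x_n$ tends to the $i$-th cusp exactly when $V_i(x_n)$ contains vectors tending to $0$. Moreover, if $\dist(x)$ is the hyperbolic distance from the base point of $x$ to a fixed point of the surface, then $e^{-\dist(x)}\asymp\min(1,\min_{v\in V(x)}\|v\|^2)$.

We use Str\"ombergsson's theorem \cite{St} in the form quoted in \cite[Theorem 4.3]{KL}.

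\begin{theorem}\label{thm:St}
There is $\alpha>0$ such that for $f\in C_c^\infty(X)$, $y\in X$ and $L\ge10$,
\[
\frac1L\int_0^Lf(yh_t)\,dt=\mu_X(f)+O_f\big(r(y,L)^{-\alpha}\big),\qquad r(y,L)=Le^{-\dist(yg_{\log L})}.
\]
\end{theorem}

By the preceding remarks,
\begin{equation}\label{eq:r}
r(y,L)\asymp\min\Big(L,\ \min_{(c,d)\in V(y)}(c^2L^2+d^2)\Big).
\end{equation}
We also need the second derivative test \cite[Theorem 2.2]{GK}: if $\theta$ is a real $C^2$ function with $|\theta''|\asymp\lambda$ on an interval $I$ of length at least $1$, then $\sum_{m\in I}e^{2\pi i\theta(m)}\ll|I|\lambda^{1/2}+\lambda^{-1/2}$.

\section{Proof of Theorem \ref{thm:horo} and Corollary \ref{cor:horo}}

The following is a version of \cite[Lemma 5.9]{KL} in terms of the vectors $V_i(x)$.

\begin{lemma}\label{lem:approx}
Let $x$ be non-periodic, $\tau_n\to\infty$ and $(c_n,d_n)\in V_i(x)$. Suppose that $c_n\tau_n+d_n\to a$ and $c_n\sqrt{\tau_n}\to b$, where $a,b\in\R$. Then $|c_n|\tau_n\to\infty$ and $W_{\tau_n}(x)\to\kappa^i_{a,b}$.
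\end{lemma}

\begin{proof}
Since $0\ne c_n\to0$ and $V_i(x)$ is locally finite, we have $|d_n|\to\infty$. Hence $|c_n|\tau_n\to\infty$. Put $y_n(t)=c_nt+d_n$. Then $(c_n,y_n(t))\in V_i(xh_t)$, and $y_n(\tau_n+r\sqrt{\tau_n})\to a+br$ locally uniformly in $r$. If $a=b=0$, it follows that $xh_{\tau_n+r\sqrt{\tau_n}}$ tends to the $i$-th cusp locally uniformly in $r$, and we are done.

Otherwise, write $x=\Gamma\sigma_i\left(\begin{smallmatrix}p_n&q_n\\c_n&d_n\end{smallmatrix}\right)$ and $\theta_n(t)=(p_nt+q_n)/y_n(t)$. When $y_n(t)\ne0$, a direct computation gives
\begin{equation}\label{eq:shear}
xh_t=\Gamma\sigma_i\,h_{\theta_n(t)}\,g_{-2\log|y_n(t)|}\,v_{c_n/y_n(t)},\qquad\theta_n''(t)=-\frac{2c_n}{y_n(t)^3}.
\end{equation}
Let $J$ be a compact interval on which $a+br\ne0$, and put $r_m=(m-\tau_n)/\sqrt{\tau_n}$. For each integer $\ell\ne0$ and each subinterval $J'\subseteq J$, the second derivative test yields
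\[
\sum_{m:\,r_m\in J'}e^{2\pi i\ell\theta_n(m)}\ll\sqrt{\tau_n}\,|c_n|^{1/2}+|c_n|^{-1/2}=o(\sqrt{\tau_n}).
\]
So the points $(r_m,\theta_n(m))$ become equidistributed in $J\times\R/\Z$. The last factor in \eqref{eq:shear} tends to the identity uniformly for $r_m\in J$. Therefore, for $f\in C_c(X)$,
\[
\frac1{\sqrt{\tau_n}}\sum_{m:\,r_m\in J}\phi(r_m)f(xh_m)\longrightarrow\int_J\phi(r)\,\nu^i_{-2\log|a+br|}(f)\,dr .
\]
Two disjoint intervals of this kind carry Gaussian mass arbitrarily close to $1$, so the lemma follows from \eqref{eq:gauss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horo}]
The point $x$ is generic for $\mu_X$ by \cite{DS}, so $\mu_X\in Acc^\Omega(x)$ by \eqref{eq:KL1}. Let $a\ge0$ and $b\in\Lambda_i(x)$. Take $(c_n,d_n)$ as in the definition of $\Lambda_i(x)$, with signs chosen so that $c_n>0$, and put $t_n=-d_n/c_n$. Then $c_n^2t_n\to b^2$, so $c_n\to0$, and $c_nt_n=|d_n|\to\infty$ by local finiteness. Hence $\tau_n=t_n+a/c_n$ satisfies $\tau_n/t_n\to1$. We have $c_n\tau_n+d_n=a$ and $c_n\sqrt{\tau_n}\to b$, so $\kappa^i_{a,b}\in Acc^\Omega(x)$ by Lemma \ref{lem:approx}.

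Conversely, suppose that $\tau_n\to\infty$ and $W_{\tau_n}(x)\to\kappa$. Set
\[
\rho_n=\min_{(c,d)\in V(x)}\big(c^2\tau_n+(c\tau_n+d)^2\big).
\]

\noindent\textbf{Case I.} $(\rho_n)$ has a bounded subsequence. Along a further subsequence, the minimizing vectors satisfy the hypotheses of Lemma \ref{lem:approx} for some $i,a,b$. So $\kappa=\kappa^i_{|a|,|b|}$. Moreover $-d_n/c_n=\tau_n+O(1/|c_n|)\sim\tau_n$, which gives $|c_nd_n|\to b^2$ and $|b|\in\Lambda_i(x)$.

\smallskip
\noindent\textbf{Case II.} $\rho_n\to\infty$. Fix $z\in\R$ and $\varepsilon>0$. For all $(c,d)\in V(x)$,
\[
c^2\varepsilon^2\tau_n+\big(c\tau_n+d+zc\sqrt{\tau_n}\big)^2\gg_{z,\varepsilon}\rho_n .
\]
By \eqref{eq:r} and Theorem \ref{thm:St}, the orbit segments over $\tau_n+[z,z+\varepsilon]\sqrt{\tau_n}$ become equidistributed. Approximating $\phi$ by step functions, we get $\widetilde W_{\tau_n}(x)\to\mu_X$. So $\kappa=\mu_X$ by Lemma \ref{lem:disc}.

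\smallskip
Finally, distinct closed horocycles are disjoint and their union is $\mu_X$-null. So $\kappa^i_{a,b}\ne\mu_X$, and $\kappa^i_{a,b}$ determines $i$ and the law of $|a+br|$. The second and fourth moments of this law are $a^2+b^2$ and $3(a^2+b^2)^2-2a^4$, which determine $a,b\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:horo}]
Suppose that $xg_{s_n}\to y$ with $s_n\to+\infty$, and that $(c,d)\in V_i(y)$ has $cd<0$. There are vectors $(c_n,d_n)\in V_i(x)$ with $(e^{s_n/2}c_n,e^{-s_n/2}d_n)\to(c,d)$, so $|cd|^{1/2}\in\Lambda_i(x)$. Such $y$ and $(c,d)$ always exist. If the forward geodesic orbit is dense, then $y$ is arbitrary, and we can take $(c,d)=(b,-b)$ for any $b>0$. As $\Lambda_i(x)$ is closed, this proves (a). Part (b) holds because $\nu^i_s=\kappa^i_{e^{-s/2},0}$.

In (c), the set $V_1(x)$ consists of the vectors $(c,d)=(q,-p)g$ with $p,q$ coprime. Writing $g=(g_{ij})$, we have $c=g_{21}(q\xi-p)$ and $d=(g_{22}c-q)/g_{21}$. Thus
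\[
-cd=q^2(\xi-p/q)+O(c^2),\qquad-d/c=g_{21}^{-2}(\xi-p/q)^{-1}+O(1).
\]
Since $c\to0$ along all the sequences in question, this describes $\Lambda_1(x)$. Fractions with $q^2|\xi-p/q|<1/2$ are convergents $p_j/q_j$, those below $\xi$ have even index, and $q_j^2|\xi-p_j/q_j|\asymp1/a_{j+1}$. The last assertion follows.
\end{proof}

\section{Background on Unipotent Flows}

From now on, $G$, $\Gamma$, $X=G/\Gamma$ and $u$ are as in Theorem \ref{thm:uni}. Put $u_t=\exp(tE)$ and $U=\{u_t\}$, and fix an $\mathfrak{sl}_2$-triple $(E,Y,E^-)$ in $\fg$, with $[Y,E]=2E$. We identify $G$ with $\mathbf G(\R)^\circ$ for an adjoint real algebraic group $\mathbf G$. A \emph{vector} is an element of a real algebraic representation of $\mathbf G$. We write $\fg_w$ and $\Gamma_w$ for the stabilizers of a vector $w$.

Let $\mathcal H$ be the family of closed connected subgroups $H$ such that $H\Gamma/\Gamma$ has an $H$-invariant probability measure $\mu_H$ that is ergodic for the group generated by the unipotent one-parameter subgroups of $G$ contained in $H$. For $H\in\mathcal H$, choose $0\ne p_H\in\bigwedge^{\dim H}\fh$. Since $H$ is unimodular, it fixes $p_H$. Set
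\[
\mathcal N(H)=\{g\in G:g^{-1}Ug\subseteq H\},\qquad
X_H=\Big(\mathcal N(H)\setminus\bigcup_{H'\in\mathcal H,\ H'\subsetneq H}\mathcal N(H')\Big)\Gamma/\Gamma .
\]
We take the following results from the formulations in \cite[Sections 2--4]{Sh}.

\begin{theorem}[Ratner \cite{Ra1,Ra2}]\label{thm:Ratner}
The family $\mathcal H$ is countable. If $\kappa\ne\mu_X$ is a $U$-invariant probability measure, then $\kappa(X_H)>0$ for some $H\in\mathcal H\setminus\{G\}$, and the ergodic components of $\kappa|_{X_H}$ have the form $g\mu_H$ with $g\in\mathcal N(H)$. If $S$ is generated by unipotent one-parameter subgroups and $g\in G$, then $\overline{Sg\Gamma}=gH\Gamma$ for some $H\in\mathcal H$ containing $g^{-1}Sg$.
\end{theorem}

\begin{theorem}[Dani--Margulis \cite{DM}]\label{thm:DM}
Let $\varepsilon>0$ and $H\in\mathcal H$.
\begin{enumerate}[\rm(a)]
\item For every compact $C\subseteq X$ there is a compact $C'\subseteq X$ such that every $U$-orbit segment meeting $C$ spends a proportion at least $1-\varepsilon$ of its time in $C'$.
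\item The orbit $\Gamma p_H$ is closed and discrete.
\item For every compact $C\subseteq X_H$ there are a neighborhood $\Psi$ of $C$ and $R>0$ with the following property. If $I$ is a bounded open interval and $u_tg\Gamma\in\Psi$ for a proportion at least $\varepsilon$ of $t\in I$, then $\sup_{t\in I}\|u_tg\gamma p_H\|\le R$ for some $\gamma\in\Gamma$.
\end{enumerate}
\end{theorem}

Call a subalgebra of $\fg$ \emph{small} if it contains no ideal of $\fg$ to which $E$ belongs. Subalgebras and conjugates of small subalgebras are small.

\begin{lemma}\label{lem:small}
If $H\in\mathcal H\setminus\{G\}$, then $\fh$ is small. If moreover $\mathcal N(H)\ne\emptyset$, then $\fg_{p_H}$ is small.
\end{lemma}

\begin{proof}
If $G_0$ is a normal subgroup containing $U$, then $G_0\Gamma$ is dense by ergodicity. As $H\Gamma$ is closed and proper, $\fh$ is small. Suppose that an ideal $\mathfrak i\ni E$ lies in $\fg_{p_H}$. Then $\mathfrak i$ normalizes $\fh$, so $\mathfrak i\cap\fh$ is an ideal of $\mathfrak i$, and therefore of $\fg$. If $\mathcal N(H)\ne\emptyset$, this ideal contains a conjugate of $E$, hence $E$ itself. This contradicts the first assertion.
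\end{proof}

\section{Distribution of Orbits of Unipotent Flows}\label{sec:tech}

This section contains the measure estimates behind Theorem \ref{thm:uni}. Throughout, $m_G$ is a Haar measure and $B\subset G$ is compact. Implied constants may depend on all fixed data, but not on $\varepsilon$ or $L$.

\begin{lemma}\label{lem:red}
Let $w$ be a vector such that $\fg_w$ is small and the Killing form of $\fg$ is non-degenerate on $\fg_w$. Then $m_G\{g\in B:\|Egw\|\le\varepsilon\}\ll\varepsilon^2$.
\end{lemma}

\begin{proof}
Let $\fq$ be the orthogonal complement of $\fg_w$ for the Killing form $\langle\cdot,\cdot\rangle$. Then $\fg=\fg_w\oplus\fq$ and $[\fg_w,\fq]\subseteq\fq$. Let $\Phi(g)$ be the $\fq$-component of $\Ad(g^{-1})E$. Since $Egw=g\Phi(g)w$ and $Z\mapsto Zw$ is injective on $\fq$, we have $\|\Phi(g)\|\ll\|Egw\|$ on $B$.

Suppose that $\Phi(g)=0$, so that $E'=\Ad(g^{-1})E\in\fg_w$. For $Z\in\fq$, the derivative of $\Phi(g\exp tZ)$ at $t=0$ is $[E',Z]$. The rank of $\ad E'$ on $\fq$ equals the rank of the alternating form $\langle[E',Z],Z'\rangle$ on $\fq$, so it is even. It is not zero, because $\{Z\in\fg_w:[Z,\fq]=0\}$ is an ideal of $\fg$ and $\fg_w$ is small.

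Thus $d\Phi$ has rank at least two at every zero of $\Phi$. Near each point of $B$, either $\Phi$ is bounded away from $0$, or two of its coordinates form part of a coordinate system. The lemma follows by compactness.
\end{proof}

For a proper parabolic subgroup $P$ with Lie algebra $\fp$ and nilradical $\fn$, choose $0\ne w_P\in\bigwedge^{\dim\fn}\fn$. For $Y'\in\fp$, let $D(Y')$ be the sum of the absolute values of the eigenvalues of $\ad Y'$ on $\fn$, with multiplicity. It is an integer if $Y'$ is conjugate to $Y$.

\begin{lemma}\label{lem:par}
Suppose that $D(Y')\ge3$ for every conjugate $Y'\in\fp$ of $Y$. Then for fixed $R>0$ and all $L\ge1$,
\[
m_G\{g\in B:\|u_Lgw_P\|\le R\}\ll L^{-4/3}.
\]
\end{lemma}

\begin{proof}
Choose a Cartan involution sending $E$ to $-E^-$, and a corresponding Iwasawa decomposition $G=KAN_0$ in which $Y\in\mathfrak a$ is dominant. Write $g\in K\exp(\iota(g))N_0$ with $\iota(g)\in\mathfrak a$. Conjugating $P$ only translates $B$, so we may assume that $P$ is standard. We may also assume that the norm is $K$-invariant and $\|w_P\|=1$.

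Write the half sum of the positive roots, with multiplicity, as $\rho=\rho_M+\rho_N$, where $\rho_N$ comes from the roots in $\fn$. Then $\|gw_P\|=e^{2\rho_N(\iota(g))}$. A computation in $SL(2,\R)$ gives $u_L\in K\exp(sY)K$ with $0\le s=\log L+O(1)$. By the Iwasawa decomposition and Markov's inequality, the measure in question is
\[
\ll\int_K\|\exp(sY)kw_P\|^{-1/2}\,dk=\int_Ke^{(\rho_M-\rho)(\iota(\exp(sY)k))}\,dk .
\]
By Kostant's convexity theorem \cite{Ko}, $\iota(\exp(sY)k)$ lies in the convex hull of the Weyl orbit of $sY$. Harish-Chandra's estimate \cite[Proposition 7.15]{Kn} gives $\int_Ke^{-\rho(\iota(\exp(sY)k))}dk\ll(1+s)^de^{-s\rho(Y)}$ for some $d$. So our integral is
\[
\ll(1+s)^d\max_{Y'}e^{-s(\rho(Y)-\rho_M(Y'))},
\]
where $Y'$ runs over the Weyl orbit of $Y$. For each such $Y'$ we have $\rho(Y)=\frac12\sum_{\alpha>0}|\alpha(Y')|$, with multiplicity. Hence $\rho(Y)-\rho_M(Y')\ge\frac12D(Y')\ge\frac32$, which proves the lemma.
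\end{proof}

The exceptional flows come from the next lemma.

\begin{lemma}\label{lem:roots}
Let $\fp$ be a proper parabolic subalgebra of a complex simple Lie algebra, and let $(E,Y,E^-)$ be a non-zero $\mathfrak{sl}_2$-triple in this algebra with $Y\in\fp$. Then $D(Y)\ge2$. If $D(Y)=2$, the algebra can be identified with $\mathfrak{sl}_n$ or $\mathfrak{sp}_n$ in such a way that $\fp$ is the stabilizer of a line in $\CC^n$ and $E$ has rank one.
\end{lemma}

\begin{proof}
The case of $\mathfrak{sl}_2$ is clear. Assume that the rank is at least two and that $D(Y)\le2$. Choose a Cartan subalgebra containing $Y$ inside a Borel subalgebra of $\fp$. The root system splits as $\Sigma=\Sigma_M\sqcup\Sigma_N\sqcup-\Sigma_N$, where $\Sigma_N$ consists of the roots in $\fn$. Thus $D(Y)=\sum_{\alpha\in\Sigma_N}|\alpha(Y)|$.

Since $[Y,E]=2E$, some root $\beta$ has $\beta(Y)=2$. We claim that $\beta$ can be chosen in $\Sigma_M$. If $\beta\in\pm\Sigma_N$, then all roots of $\pm\Sigma_N$ other than $\pm\beta$ vanish on $Y$. Take a root $\alpha\ne\beta$ with $(\alpha,\beta)>0$. The roots $\alpha$ and $\beta-\alpha$ differ from $\pm\beta$ and do not both lie in $\Sigma_M$. So one of them vanishes on $Y$. The other takes the value $2$, and must therefore lie in $\Sigma_M$. This proves the claim.

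The set $\Sigma_N$ is then a union of $\beta$-strings, along which $\alpha(Y)$ increases in steps of $2$. Also, $\Sigma_N$ has the same span as $\Sigma$, since it contains the sum of the simple roots along any path in the Dynkin diagram that starts in $\Sigma_N$. So some root in $\Sigma_N$ is not orthogonal to $\beta$, and its string has at least two elements. A string with two elements contributes at least $2$ to $D(Y)$, and a longer one at least $4$. Hence $D(Y)=2$, one string has two elements, and all other roots in $\Sigma_N$ are orthogonal to $\beta$. If $\Sigma_1$ is the irreducible component of $\Sigma_M$ containing $\beta$, it follows that
\begin{equation}\label{eq:four}
\sum_{\alpha\in\Sigma}\langle\alpha,\beta^\vee\rangle^2-\sum_{\alpha\in\Sigma_1}\langle\alpha,\beta^\vee\rangle^2=4 .
\end{equation}
By the standard formula for the Killing form, the first sum is $4rh^\vee$. Here $r\ge1$ is the squared length of a long root divided by that of $\beta$, and $h^\vee$ is the dual Coxeter number:
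\[
\begin{array}{c|ccccccccc}
\Sigma&A_m&B_m&C_m&D_m&E_6&E_7&E_8&F_4&G_2\\\hline
h^\vee&m+1&2m-1&m+1&2m-2&12&18&30&9&4
\end{array}
\]
Likewise the second sum is $4r_1h_1^\vee$, with $r_1\le r$. The diagram of $\Sigma_1$ is a proper connected subdiagram of that of $\Sigma$, so $h_1^\vee<h^\vee$ by the table. Now \eqref{eq:four} gives $r(h^\vee-h_1^\vee)\le1$. So $\beta$ is long and $h^\vee=h_1^\vee+1$. The table leaves only $A_{m-1}\subset A_m$ and $C_{m-1}\subset C_m$, where $B_2=C_2$ and $C_1$ is the long simple root. Up to an automorphism, $\fp$ is therefore the stabilizer of a line in $\mathfrak{sl}_n$ or $\mathfrak{sp}_n$.

Let $y_1,\dots,y_n$ be the eigenvalues of $Y$ on $\CC^n$, with $y_1$ the one on this line. In both cases $D(Y)=\sum_j|y_1-y_j|$. The eigenvalues are symmetric about $0$, so
\[
2=\frac12\sum_j\big(|y_1-y_j|+|y_1+y_j|\big)\ge\sum_j|y_j| .
\]
Thus $E$ has a single non-trivial Jordan block, of size two.
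\end{proof}

\subsection{Main estimate}
Almost everywhere convergence passes from a finite cover of $X$ to $X$. So in this subsection we assume that $\Gamma=\Gamma_1\times\dots\times\Gamma_l$. If $\Gamma$ is irreducible and non-uniform and $G$ has real rank at least two, we also use Margulis' arithmeticity theorem (see \cite[Chapter 5]{Mo}). It lets us assume that $\mathbf G=\mathrm{Res}_{F/\Q}\mathbf G'$, with $\mathbf G'$ absolutely simple and adjoint over a number field $F$, and that $\Gamma$ is an arithmetic subgroup of $\mathbf G(\Q)$.

\begin{lemma}\label{lem:dich}
Let $\Gamma$ be irreducible, and let $p\ne0$ be a vector with $\Gamma p$ closed and discrete. There is a vector $w$, fixed up to sign by $\Gamma_p$, such that one of the following holds.
\begin{enumerate}[\rm(a)]
\item $\fg_w\subseteq\fg_p$, and the Killing form of $\fg$ is non-degenerate on $\fg_w$.
\item $\Gamma$ is non-uniform and $w=w_P$ for a proper parabolic subgroup $P$, which is defined over $\Q$ if the real rank is at least two.
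\end{enumerate}
\end{lemma}

\begin{proof}
If $\Gamma$ is uniform, we use the minimal vector argument of \cite{RS}. Fix a Cartan involution $\vartheta$ and an inner product for which the adjoint of $Z\in\fg$ is $Z^*=-\vartheta Z$. The orbit $Gp$ is closed, so it contains a vector $p'$ of least norm, and $(Zp',p')=0$ for all $Z\in\fg$. If $Zp'=0$, then $\|Z^*p'\|^2=([Z,Z^*]p',p')=0$. Thus $\fg_{p'}$ is $\vartheta$-stable, so the Killing form is non-degenerate on it, and (a) holds with $w=p$.

Let $\Gamma$ be non-uniform, and let $\mathbf S$ be the Zariski closure of $\Gamma_p$. It fixes $p$. If $\mathbf S$ is reductive, it is the stabilizer of a vector $w$ \cite[Theorem 3.8]{BH}. The Lie algebra of $\mathbf S(\CC)$ is the complexification of the Lie algebra of a compact subgroup, on which the Killing form is definite. So (a) holds.

Otherwise $\mathbf S$ normalizes its non-trivial unipotent radical. By the Borel--Tits theorem \cite{BT}, it then lies in a proper parabolic subgroup $P$ with the same field of definition. In real rank at least two this field is $\Q$. Then $\Gamma_p$ preserves a lattice in $\fn$, and so it fixes $w_P$ up to sign.

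In real rank one, $P=MAN_0$ with $M$ compact, and it suffices to show that $\Gamma_p\subset MN_0$. If not, after conjugating by an element of $N_0$ we find $\gamma\in\Gamma_p\cap MA$ that contracts $N_0$. For any $\gamma'\in\Gamma_p$, the elements $\gamma^j\gamma'\gamma^{-j}$, $j\ge0$, are bounded and their $N_0$-components tend to the identity. By discreteness, $\gamma'\in MA$. So $\mathbf S$ centralizes $A$, and therefore has no non-trivial real unipotent elements. This is a contradiction.
\end{proof}

Call $H\in\mathcal H\setminus\{G\}$ \emph{admissible} if $\mathcal N(H)\ne\emptyset$ and either $\Gamma$ is irreducible or $H$ projects onto every $G_j$.

\begin{prop}\label{prop:est}
Suppose that $(X,u)$ is not exceptional. Let $H$ be admissible, $C\subseteq X$ compact and $R>0$. For $L\ge1$, the set
\[
\mathcal B(L)=\Big\{g\Gamma\in C:\ \sup_{0\le t\le L}\|u_tg\gamma p_H\|\le R\text{ for some }\gamma\in\Gamma\Big\}
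\]
satisfies $\mu_X(\mathcal B(L))\ll L^{-4/3}$.
\end{prop}

\begin{proof}
Choose a compact $B\subset G$ whose image contains $C$. By Theorem \ref{thm:DM}(b), only finitely many $p\in\Gamma p_H$ satisfy $\|gp\|\le R$ for some $g\in B$. So it suffices to fix $p\in\Gamma p_H$ and to bound the Haar measure of
\[
B(L)=\Big\{g\in B:\sup_{0\le t\le L}\|u_tgp\|\le R\Big\}.
\]
The algebra $\fg_p$ is small by Lemma \ref{lem:small}. If $\Gamma$ is irreducible, take $w$ from Lemma \ref{lem:dich}. Otherwise $\fg_p$ projects onto every $\fg_j$, so its radical projects to zero in every $\fg_j$. Then $\fg_p$ is semisimple, and $w=p$ satisfies alternative (a) of that lemma.

We claim that
\begin{equation}\label{eq:w}
\sup_{0\le t\le L}\|u_tgw\|\ll1\qquad\text{for }g\in B(L).
\end{equation}
By Theorem \ref{thm:DM}(a), there is a fixed compact $B'\subset G$ such that, for at least half of the $t\in[0,L]$, we can write $u_tg=b\gamma$ with $b\in B'$ and $\gamma\in\Gamma$. For these $t$ the vector $\gamma p$ is bounded, so it lies in a fixed finite set. Since $\Gamma_pw\subseteq\{\pm w\}$, the vector $\gamma w$ also lies in a fixed finite set. Thus $t\mapsto u_tgw$ is a polynomial of bounded degree that is $O(1)$ on half of $[0,L]$. This implies \eqref{eq:w}.

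In alternative (a), we apply \eqref{eq:w} to bound the linear coefficient of this polynomial, and get $\|Egw\|\ll1/L$. Lemma \ref{lem:red} gives $m_G(B(L))\ll L^{-2}$.

In alternative (b), the proposition follows from \eqref{eq:w} and Lemma \ref{lem:par}, unless $D(Y')\le2$ for some conjugate $Y'\in\fp$ of $Y$. We show that $(X,u)$ would then be exceptional. In real rank one, the eigenvalues of $\ad Y'$ on $\fn$ are non-zero integers, one of which is $\pm2$. So $\dim\fn=1$ and $G=PSL(2,\R)$, which is (E1).

In higher rank, $P$ comes from a proper parabolic $F$-subgroup $\mathbf P'$ of $\mathbf G'$. The simple factors of $\fg_\CC$ are indexed by the embeddings $F\to\CC$, and $\fp_\CC$ is proper in each of them. The quantity $D$ is additive over these factors. By Lemma \ref{lem:roots}, $E$ is non-zero in exactly one factor, and has rank one there. As $E$ is real, the corresponding embedding is real.

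The same lemma shows that $\mathbf G'/\mathbf P'$ becomes $\mathbb P^{n-1}$ over $\CC$. It has an $F$-point, so it is $\mathbb P^{n-1}$ over $F$ by Ch\^atelet's theorem. This embeds $\mathbf G'$ in $PGL_n$ over $F$. The image is either $PGL_n$ or the stabilizer of the line spanned by a symplectic form. In the latter case the line is unique, hence defined over $F$. So $\mathbf G'$ is the adjoint group of $SL_n$ or $Sp_n$ over $F$, which is (E2).
\end{proof}

\section{Proof of Theorem \ref{thm:uni}}

\subsection{Convergence}
A connectedness argument allows us to disregard escape of mass.

\begin{lemma}\label{lem:conn}
Suppose that $x$ is generic for $\mu_X$ and that $W_\tau(x)$ does not converge to $\mu_X$. Then there are $\tau_n\to\infty$ such that $\widetilde W_{\tau_n}(x)$ converges to a $U$-invariant probability measure $\kappa\ne\mu_X$.
\end{lemma}

\begin{proof}
The measures of mass at most one form a compact metrizable space in the vague topology, so the limit points of the continuous curve $\widetilde W_\tau(x)$ form a connected set. By \eqref{eq:KL1} and Lemma \ref{lem:disc}, this set contains $\mu_X$ and at least one other measure. Hence it contains some $\kappa=\lim\widetilde W_{\tau_n}(x)$ different from both $0$ and $\mu_X$, and $\kappa$ is clearly $U$-invariant.

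As $\kappa\ne0$, there is $A>0$ such that the orbit segments over $\tau_n+[-A,A]\sqrt{\tau_n}$ meet a fixed compact set for all large $n$. The same is then true for every larger $A$. By Theorem \ref{thm:DM}(a), the sequence $\widetilde W_{\tau_n}(x)$ is tight, so $\kappa(X)=1$.
\end{proof}

Every point of $X$ is generic for some invariant probability measure \cite{Ra2}. So Lemma \ref{lem:conn} proves part (i).

\begin{proof}[Proof of almost everywhere convergence in (ii)]
We make the reductions preceding Lemma \ref{lem:dich}, and treat irreducible lattices first. In the reducible case we may then assume the result for each $G_j/\Gamma_j$.

For $H,C,R$ as in Proposition \ref{prop:est}, put
\[
I(x)=\int_1^\infty1_{\mathcal B(\sqrt t)}(u_tx)\,\frac{dt}{\sqrt t}.
\]
Then $\int I\,d\mu_X\ll\int_1^\infty t^{-7/6}dt<\infty$. By countability and monotonicity, almost every $x=g\Gamma$ has $I(x)<\infty$ for all $H,C,R$ simultaneously. Fix such a point that is generic for $\mu_X$. In the reducible case, require also that its projections to the spaces $G_j/\Gamma_j$ are points of convergence to Haar measure.

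Suppose that $W_\tau(x)\not\to\mu_X$. Take $\tau_n$ and $\kappa$ from Lemma \ref{lem:conn}, and take $H\ne G$ with $\kappa(X_H)>0$. We check that $H$ is admissible, which is clear if $\Gamma$ is irreducible. Otherwise $\kappa$ projects to Haar measure on each $G_j/\Gamma_j$. By extremality so do almost all of its ergodic components, among which is a translate of $\mu_H$. Thus the image of $H$ in $G_j$ has positive Haar measure, and so equals $G_j$.

Choose a compact subset of $X_H$ of $\kappa$-measure $3\eta>0$, and $A\ge2$ with $\int_{|r|\ge A}\phi<\eta$. For any neighborhood $\Psi$ of this compact set and all large $n$, we have $\widetilde W_{\tau_n}(x)(\Psi)>2\eta$. Since $\phi\le1$, it follows that $u_tx\in\Psi$ for a proportion at least $\eta/(2A)$ of the times $t\in\tau_n+(-A,A)\sqrt{\tau_n}$. Theorem \ref{thm:DM}(c) now gives $R>0$ and $\gamma_n\in\Gamma$ such that, for large $n$,
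\[
\|u_tg\gamma_np_H\|\le R\qquad\text{whenever }|t-\tau_n|\le\sqrt{\tau_n}.
\]
By tightness, there is a compact $C$ with $u_tx\in C$ for at least half of the $t\in[\tau_n-\sqrt{\tau_n},\tau_n]$. For these $t$ we have $u_tx\in\mathcal B(\sqrt t)$. So each of these intervals contributes at least $1/2$ to $I(x)$, and $I(x)=\infty$. This is a contradiction.
\end{proof}

\subsection{Divergence on a residual set}
Let $S$ be the connected subgroup with Lie algebra $\fs=\mathrm{span}(E,Y,E^-)$, and write $g_s=\exp(sY/2)$ and $v_c=\exp(cE^-)$. The Baire category argument below is modeled on that of \cite[Theorem 1.7]{KL}, whose idea is credited there to Einsiedler.

\begin{proof}[Proof of the remaining assertion in (ii)]
Averaging a $u$-invariant probability measure other than $\mu_X$ over $\{u_s\}_{0\le s\le1}$ gives a $U$-invariant measure, which differs from $\mu_X$ by extremality. By Theorem \ref{thm:Ratner}, some point $g\Gamma$ has a non-dense $U$-orbit. So does $zg\Gamma$, for every $z$ in the identity component $Z$ of the centralizer of $U$.

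We claim that some $zg\Gamma$ has a dense $S$-orbit. If not, then for every $z\in Z$ there is $H\in\mathcal H\setminus\{G\}$ with $\Ad(z^{-1})\fs\subseteq\Ad(g)\fh$. This condition is analytic in $z$ and $\mathcal H$ is countable, so one $H$ works for all $z$. Then $\Ad(g)\fh$ contains $\fs$ and, by differentiation, $[E^-,\ker\ad E]$. Being an $\fs$-module, it contains the sum $[\fs,\fg]$ of all non-trivial irreducible $\fs$-submodules of $\fg$. The subalgebra generated by $[\fs,\fg]$ is normalized by $[\fs,\fg]$ and by the centralizer of $\fs$, so it is an ideal. It contains $E$, which contradicts Lemma \ref{lem:small}.

Let $X_0\ne X$ be the $U$-orbit closure of such a point. By a theorem of Shah \cite[Theorem 1.1]{Sh}, a point with dense $S$-orbit also has a dense orbit under $\{g_s\}U$. So $\bigcup_sg_sX_0$ is dense. Choose $0\le f\in C_c(X)$ with $\mu_X(f)=1$ and with support disjoint from $X_0$.

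Given $y\in X_0$ and $s\in\R$, put $c=(e^{-s}-1)/\tau$ and $x_\tau=v_cg_sy$. Then $x_\tau\to g_sy$ as $\tau\to\infty$. For $\ell=1+ct>0$ we have $u_tv_c=v_{c/\ell}\,g_{2\log\ell}\,u_{t/\ell}$, so
\[
u_tx_\tau\in v_{c/\ell}\,g_{s+2\log\ell}\,X_0 .
\]
Uniformly for $|t-\tau|\le\tau^{2/3}$, we have $\ell\to e^{-s}$, so the element $v_{c/\ell}\,g_{s+2\log\ell}$ tends to the identity. Hence $W_\tau(x_\tau)(f)\to0$.

It follows that for every $n$, the open set of $x$ with $W_\tau(x)(f)<1/3$ for some $\tau>n$ is dense. The open set of $x$ with $W_\tau(x)(f)>2/3$ for some $\tau>n$ has full measure by \eqref{eq:KL1}, so it is dense too. The averages diverge on the intersection of all these sets.
\end{proof}

\subsection{Divergence almost everywhere}

\begin{proof}[Proof of (iii)]
By \eqref{eq:KL1}, $\mu_X$ is a limit point for almost every $x$. The property that $0$ is a vague limit point almost everywhere is unaffected by finite covers, and it lifts from a factor. So we may assume that $\Gamma$ is irreducible. Case (E1) follows from Corollary \ref{cor:horo}, after applying $g\Gamma\mapsto\Gamma g^{-1}$ and an automorphism of $PSL(2,\R)$ taking $u^{-1}$ to $h_1$.

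In case (E2), we may work on $\mathbf L(F\otimes\R)/\mathbf L(\mathcal O_F)$, the space of lattices $\Delta=g\mathcal O_F^n$ in $V=(F\otimes\R)^n$. As a real $\fs$-module, $V=\R^2\oplus V_0$ with $V_0$ trivial. In suitable coordinates,
\[
u_t(\xi,\eta,\zeta)=(\xi+t\eta,\eta,\zeta),\qquad g_s(\xi,\eta,\zeta)=(e^{s/2}\xi,e^{-s/2}\eta,\zeta).
\]
For $0<\varepsilon<1$, let $O_\varepsilon$ be the open set of lattices containing a vector with $-\xi,\eta\in(\varepsilon,2\varepsilon)$ and $\|\zeta\|<\varepsilon$. It is non-empty, because the $\mathbf L(F\otimes\R)$-orbit of a standard basis vector of $\mathcal O_F^n$ is dense in $V$.

The flow $(g_s)$ is ergodic by Moore's theorem. So for almost every $\Delta$ and every rational $\varepsilon$, there are arbitrarily large $s$ with $g_{-s}\Delta\in O_\varepsilon$. Let $(\xi,\eta,\zeta)\in g_{-s}\Delta$ be the corresponding vector, and put $\tau=-e^s\xi/\eta\asymp e^s$. Then $u_t\Delta$ contains the non-zero vector
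\[
\big((t-\tau)e^{-s/2}\eta,\ e^{-s/2}\eta,\ \zeta\big),
\]
which has norm $O(\sqrt\varepsilon)$ for all $|t-\tau|\le\sqrt{\tau/\varepsilon}$. Let $\varepsilon\to0$ and $s\to\infty$. By Mahler's criterion and \eqref{eq:gauss}, $W_\tau(\Delta)\to0$ vaguely along the resulting sequence of times.
\end{proof}

\end{document}
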